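\documentclass{amsart}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lw}{\mathcal{L}_{1,\infty}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Rt}{\mathbb{R}^d_{\theta}}

\begin{document}

\title[Singular traces of products]{Singular traces of products and Connes integration formula for non-compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We compute every trace of a product of two normal operators, assuming only that the product is of weak trace class. As a consequence, we obtain an integration formula for non-unital spectral triples with no smoothness or commutator hypothesis. For the noncommutative plane, we find necessary and sufficient conditions for the Connes integration formula, both for continuous and for arbitrary traces.
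\end{abstract}

\maketitle

\section{Introduction}

For a closed Riemannian manifold $M$ of dimension $d,$ Connes \cite{action} expressed the integral through a Dixmier trace:
$$\Tr_{\omega}(M_f(1-\Delta)^{-\frac d2})=c_d\int_Mf\,d{\rm vol},\quad f\in C^{\infty}(M).$$
The operator on the left is a product $AB$ whose second factor already belongs to the weak trace class $\Lw.$ Such products are well understood. If $A$ is bounded and $0\leq B\in\Lw$ is injective, then the sums of eigenvalues of $AB$ agree, up to a bounded error, with the sums of its diagonal entries in an eigenbasis of $B.$ This theorem of Kalton, Lord, Potapov and Sukochev \cite{KLPS} computes $\varphi(AB)$ for every trace $\varphi$ on $\Lw,$ continuous or not. For recent integration formulae on summable spectral triples and quantum tori, see \cite{Ponge} and \cite{LZ}.

On a non-compact space, neither factor is compact and only the product belongs to $\Lw.$ Carey, Gayral, Rennie and Sukochev \cite{CGRS} related Dixmier traces of such products to $\zeta$-functions. Their setting is semifinite, but they need conditions on commutators with $B$ (see also Theorem 6.2.2 in \cite{Hek}). The lack of a general result is discussed in Section 1.3 in \cite{SZ-character}, where it is identified as the source of a gap in an earlier proof of the non-unital character formula. For the noncommutative plane, Sukochev and Zanin \cite{SZ}, improving on \cite{moyal}, proved that
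\begin{equation}\label{cif}
\varphi(x(1-\Delta)^{-\frac d2})=\tau_{\theta}(x)
\end{equation}
when $x$ is in the Sobolev space $W^{d,1}(\Rt)$ and $\varphi$ is a continuous normalised trace. Their argument relies on translation invariance.

We show that, for normal factors, nothing is needed beyond the condition $AB\in\Lw.$ Let $E_A$ and $E_B$ be the spectral measures of $A$ and $B.$ Although they need not commute, the formula
$$m(I\times J)=\Tr(E_B(J)E_A(I)E_B(J))$$
defines a positive measure on $(\mathbb{C}\backslash\{0\})^2$ (see Section \ref{prelims}). We call it the joint spectral measure. For a compact operator $T,$ let $\Sigma(t,T)$ be the sum of those eigenvalues of $T$ whose modulus exceeds $t.$ The principal result of the paper reads as follows.

\begin{thm}\label{main thm} Let $A$ and $B$ be normal, possibly unbounded, operators. If $AB\in\Lw,$ then
$$t\cdot m(\{|ab|>t\})+\Big|\Sigma(t,AB)-\iint_{|ab|>t}ab\,dm(a,b)\Big|\leq C\|AB\|_{1,\infty},\quad t>0,$$
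where $C$ is an absolute constant. Consequently, for every trace $\varphi$ on $\Lw,$
$$\varphi(AB)=\varphi\Big(\bigoplus_{n\geq0}2^{-n}c_n1_{\mathbb{C}^{2^n}}\Big),\quad\mbox{where}\quad c_n=\iint_{2^{-n-1}<|ab|\leq2^{-n}}ab\,dm(a,b).$$
\end{thm}

Thus, every trace of $AB$ is computed as if $A$ and $B$ commuted. The theorem comes from an inequality which is not tied to $\Lw$ (Proposition \ref{main inequality}). For positive $A$ and $B,$ the hypothesis cannot be weakened to $A^{\frac12}BA^{\frac12}\in\Lw$: if $A$ and $B$ are projections such that $ABA$ has eigenvalues $\frac1{k+1},$ $k\geq0,$ then the point $(1,1)$ has infinite mass.

Our first application carries the theorem of \cite{KLPS} quoted above, and the residue theorem of \cite{SZ-character} (Theorem \ref{unital zeta} below), over to non-compact $B.$

\begin{thm}\label{triple thm} Let $B\geq0,$ $x_1$ and $x_2$ be bounded operators such that $x_1B,x_2B\in\Lw.$ Set $x=x_1^*x_2$ and $E_t=\chi_{(t,\infty)}(B).$
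\begin{enumerate}[{\rm (a)}]
\item\label{tra} We have $\Sigma(t,xB)=\Tr(E_txBE_t)+O(1)$ as $t\downarrow0.$
\item\label{trb} The function $\zeta(z)=\Tr(B^{\frac{1+z}2}xB^{\frac{1+z}2})$ is well defined for $\Re z>0.$ If $\zeta(z)-\frac cz$ extends analytically to $\{\Re z>-\epsilon\}$ for some $\epsilon>0,$ then $\varphi(xB)=c$ for every normalised trace $\varphi$ on $\Lw.$
\end{enumerate}
\end{thm}

With $B=(1+D^2)^{-\frac d2},$ this applies to every spectral triple $(\mathcal{A},H,D)$ such that $\mathcal{A}B\subset\Lw,$ and to every $x\in\mathcal{A}\cdot\cL(H)\cdot\mathcal{A}.$ The factorisation of $x$ cannot be omitted: for $x=B=\diag(\{(k+1)^{-\frac12}\}_{k\geq0}),$ the residue is $2$ and the trace is $1.$

Our second application concerns \eqref{cif}. Here, $\theta$ is any real antisymmetric matrix, so that $\mathbb{R}^d$ itself is included.

\begin{thm}\label{plane thm} Let $x$ be affiliated with $L_{\infty}(\Rt).$ If $x(1-\Delta)^{-\frac d2}\in\Lw,$ then $x\in(L_1\cap L_2)(\Rt)$ and
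\begin{equation}\label{two term}
\Sigma(t,x(1-\Delta)^{-\frac d2})=\tau_{\theta}(x)\log\tfrac1t+\tau_{\theta}\big(x\log\max\{|x|,t\}\big)+O(1),\quad t\downarrow0.
\end{equation}
\begin{enumerate}[{\rm (a)}]
\item\label{pla} Formula \eqref{cif} holds for every continuous normalised trace.
\item\label{plb} Formula \eqref{cif} holds for every normalised trace if and only if the second summand in \eqref{two term} is bounded as $t\downarrow0.$ For $x\geq0,$ this happens if and only if $x$ has finite entropy, that is, $x\log x\in L_1(\Rt).$
\end{enumerate}
\end{thm}

In particular, the main theorem of \cite{SZ} becomes false if the continuity of $\varphi$ is dropped (Example \ref{entropy example}).

It remains to decide when the left hand side of \eqref{cif} is defined. For non-degenerate $\theta,$ the algebra $L_{\infty}(\Rt)$ is isomorphic to $\cL(L_2(\mathbb{R}^{\frac d2})).$ Let $Z_1,\dots,Z_d$ be its coordinate operators, and let $h_w=1+\sum_k(Z_k-w_k)^2$ be the harmonic oscillator centred at $w\in\mathbb{R}^d.$ We write $\nu(t,T)$ for the number of singular values of $T$ exceeding $t.$

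\begin{thm}\label{cwikel thm} Let $\theta$ be non-degenerate and let $s\in\mathbb{N}.$ There is a constant $c=c_{\theta,s}$ such that, for all $x\in L_{\infty}(\Rt)$ and $t>0,$
$$\frac1c\int_{\mathbb{R}^d}\nu(ct,xh_w^{-\frac s2})dw\leq\nu(t,x(1-\Delta)^{-\frac s2})\leq c\int_{\mathbb{R}^d}\nu(\tfrac tc,xh_w^{-\frac s2})dw.$$
Here, $xh_w^{-\frac s2}$ acts on $L_2(\mathbb{R}^{\frac d2}).$ In particular, $x(1-\Delta)^{-\frac d2}\in\Lw$ if and only if
$$\sup_{t>0}\ t\int_{\mathbb{R}^d}\nu(t,xh_w^{-\frac d2})dw<\infty.$$
\end{thm}

Theorems \ref{plane thm} and \ref{cwikel thm} supply, for the noncommutative plane, the counterpart of the necessary and sufficient condition $f\in L_2(M)$ found for closed manifolds in \cite{LPS}.

Section \ref{prelims} fixes the notation and lists the known results we use. The key step is made in Section \ref{reverse section}. Cwikel \cite{Cwikel} estimated a product by cutting it into dyadic antidiagonals; we estimate each antidiagonal by the product. Theorem \ref{main thm} is deduced in Section \ref{lidskii section}. Sections \ref{triple section}, \ref{plane section} and \ref{cwikel section} contain the proofs of Theorems \ref{triple thm}, \ref{plane thm} and \ref{cwikel thm}, respectively.

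\section{Preliminaries}\label{prelims}

\subsection{General notation}

All Hilbert spaces are separable, and $\cL(H)$ is the algebra of bounded operators on $H.$ The letter $C$ stands for absolute constants, which may vary from line to line. For a compact operator $T,$ we write $\mu(k,T)$ and $\lambda(k,T),$ $k\geq0,$ for its singular values and eigenvalues. The latter are repeated according to algebraic multiplicity, ordered by decreasing modulus, and completed by zeros if necessary. Thus,
$$\nu(t,T)=\Tr(\chi_{(t,\infty)}(|T|)),\qquad\Sigma(t,T)=\sum_{|\lambda(k,T)|>t}\lambda(k,T).$$
The first definition makes sense for every bounded $T.$ We use the inequalities of Ky Fan and Weyl,
\begin{equation}\label{fan}
\nu(s+t,S+T)\leq\nu(s,S)+\nu(t,T),
\end{equation}
\begin{equation}\label{weyl}
\sum_{k\geq0}\log_+\frac{|\lambda(k,T)|}t\leq\sum_{k\geq0}\log_+\frac{\mu(k,T)}t=\int_t^{\infty}\nu(s,T)\frac{ds}s.
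\end{equation}
If $ST$ and $TS$ are compact, then they have the same non-zero eigenvalues, with multiplicities. If compact operators $T_N$ converge to $T$ in norm, then $\Sigma(t,T_N)\to\Sigma(t,T)$ unless $t$ is the modulus of an eigenvalue of $T.$ For these facts and for the determinants $\det$ and $\det_2,$ see \cite{GK} and \cite{Simon}.

\subsection{Schatten ideals}

For $p>0,$ the ideal $\cL_p$ and the ideal $\Lw$ are defined by the finiteness of
$$\|T\|_p=\Big(\sum_{k\geq0}\mu(k,T)^p\Big)^{\frac1p},\qquad\|T\|_{1,\infty}=\sup_{k\geq0}(k+1)\mu(k,T).$$
H\"older's inequality holds for all positive exponents. It is convenient to measure compact operators by the quantity
$$W(T)=\sum_{k\geq0}\Phi(\mu(k,T)),\qquad\Phi(s)=\min\{s^{\frac56},s^{\frac76}\}.$$
If $W(T)<\infty,$ then $T\in\cL_2.$ Since $\Phi$ is increasing and $\int_0^{\infty}\Phi(\frac1s)ds=12,$ we have
\begin{equation}\label{W properties}
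W(rT)\leq\max\{r^{\frac56},r^{\frac76}\}W(T),\qquad tW(\tfrac Tt)\leq12\|T\|_{1,\infty},\quad r,t>0.
\end{equation}

\subsection{Traces on $\Lw$}

A trace is a linear functional on $\Lw$ which is invariant under unitary conjugation. It is normalised if it takes the value $1$ on $V=\diag(\{\frac1{k+1}\}_{k\geq0}).$

If $\beta_k=O(\frac1{k+1}),$ then
\begin{equation}\label{cutoffs}
\Sigma(t,\diag(\beta))=\sum_{k<1/t}\beta_k+O(1),\quad t\downarrow0,
\end{equation}
because the two sums differ by $O(\frac1t)$ terms of size $O(t).$ For $T\in\Lw,$ it follows from \eqref{weyl} that $\lambda(k,T)=O(\frac1{k+1}),$ so that \eqref{cutoffs} applies to the eigenvalues of $T.$ In particular, $\Sigma(t,T)-\Sigma(t',T)=O(1)$ when $t\leq t'\leq2t.$

By Theorem 3.3 in \cite{Kalton}, an operator $R\in\Lw$ is annihilated by all traces if and only if the sums $\sum_{k\leq n}\lambda(k,R)$ are bounded. Taking $R=S\oplus(-T)$ and using \eqref{cutoffs}, we obtain the following form of this result.

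\begin{thm}\label{kalton thm} Let $S,T\in\Lw.$ We have $\varphi(S)=\varphi(T)$ for every trace $\varphi$ if and only if $\Sigma(t,S)=\Sigma(t,T)+O(1)$ as $t\downarrow0.$
\end{thm}

Hence, traces vanish on finite rank operators. Comparing $S+T$ with $S\oplus T,$ we also see that the map $T\to\Sigma(\cdot,T)$ is linear on $\Lw$ modulo bounded functions.

Following Pietsch \cite{Pietsch}, we set $\mathbf{D}c=\bigoplus_{n\geq0}2^{-n}c_n1_{\mathbb{C}^{2^n}}$ for $c\in l_{\infty}.$ Clearly, $\|\mathbf{D}c\|_{1,\infty}\leq2\|c\|_{\infty}.$ By \eqref{cutoffs} and Theorem \ref{kalton thm}, for $T\in\Lw$ and $c\in l_{\infty},$
\begin{equation}\label{pietsch}
\Sigma(2^{-N},T)=\sum_{n<N}c_n+O(1)\quad\Longrightarrow\quad\varphi(T)=\varphi(\mathbf{D}c)\mbox{ for every trace }\varphi.
\end{equation}

The next assertion is a special case of Theorem 1.2.7 in \cite{SZ-character}. (If $c=0,$ apply that theorem to $\alpha+1.$) It is needed only for Theorem \ref{triple thm} \eqref{trb}.

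\begin{thm}\label{unital zeta} Let $\alpha\in l_{\infty}.$ If $\sum_{k\geq0}\alpha_k(k+1)^{-1-z}-\frac cz$ extends analytically to $\{\Re z>-\epsilon\}$ for some $\epsilon>0,$ then $\varphi(\diag(\alpha)V)=c$ for every normalised trace $\varphi.$
\end{thm}

\subsection{Products and the joint spectral measure}

Let $A$ and $B$ be closed densely defined operators. If the form $\langle B\xi,A^*\eta\rangle$ is bounded on ${\rm dom}(B)\times{\rm dom}(A^*),$ then $AB$ denotes the bounded operator which it defines. Set
$$\Omega_N=\{z\in\mathbb{C}:\ 2^{-N}<|z|\leq2^N\},\quad A^{(N)}=A\chi_{\Omega_N}(|A|),\quad B^{(N)}=B\chi_{\Omega_N}(|B|).$$
These truncations are bounded and have closed ranges. We have
\begin{equation}\label{truncation}
A^{(N)}B^{(N)}=\chi_{\Omega_N}(|A^*|)\cdot AB\cdot\chi_{\Omega_N}(|B|).
\end{equation}
If $AB$ is compact, it follows that $A^{(N)}B^{(N)}\to AB$ in norm.

Suppose that $A$ and $B$ are normal and that $AB\in\cL_2.$ By \eqref{truncation}, the operator $P_N=E_A(\Omega_N)E_B(\Omega_N)$ is in $\cL_2.$ Left multiplication by $E_A$ and right multiplication by $E_B$ are commuting spectral measures on the Hilbert space $\cL_2.$ Let $\mathcal{G}$ be their product, as in the theory of double operator integrals \cite{BS}. The finite positive measures $\langle\mathcal{G}(\cdot)P_N,P_N\rangle$ on $\Omega_N^2$ are compatible, and they define the measure $m$ of the Introduction. For bounded Borel functions $f$ and $g$ vanishing at $0,$ monotone convergence yields
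\begin{equation}\label{m isometry}
\|f(A)g(B)\|_2^2=\iint|f(a)g(b)|^2dm(a,b).
\end{equation}
Likewise, the inner product of two such Hilbert--Schmidt operators equals the inner product of the corresponding functions in $L_2(m).$ By \eqref{truncation}, the function $ab$ belongs to $L_2(m).$ Therefore, it is integrable over $\{|ab|>t\}.$

\subsection{Noncommutative Euclidean spaces}

We refer to \cite{LeSZ} and \cite{MSX} for this material. Let $\theta$ be a real antisymmetric $d\times d$ matrix. The von Neumann algebra $L_{\infty}(\Rt)$ is generated by the unitaries
$$(U(s)\xi)(u)=e^{\frac i2\langle s,\theta u\rangle}\xi(u-s),\quad\xi\in L_2(\mathbb{R}^d),\quad s\in\mathbb{R}^d.$$
Let $D_k$ be the multiplication by $u_k$ on $L_2(\mathbb{R}^d),$ let $\nabla=(D_1,\dots,D_d)$ and let $-\Delta=\sum_kD_k^2.$ The algebra carries a faithful normal semifinite trace $\tau_{\theta}.$ In order to have no constant in \eqref{cif}, we normalise it by
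$$\tau_{\theta}\Big(\int_{\mathbb{R}^d}f(s)U(s)ds\Big)=\omega_df(0),\quad f\in\mathcal{S}(\mathbb{R}^d),$$
where $\omega_d$ is the volume of the unit ball. The map $f\to\omega_d^{-\frac12}\int f(s)U(s)ds$ extends to a unitary from $L_2(\mathbb{R}^d)$ onto $L_2(\Rt).$ If $x=\int f(s)U(s)ds,$ then the integral kernel of $xg(\nabla)$ has modulus $|f(u-v)g(v)|.$ Hence,
\begin{equation}\label{plancherel}
\|xg(\nabla)\|_2^2=\tau_{\theta}(|x|^2)\cdot\frac1{\omega_d}\int_{\mathbb{R}^d}|g(u)|^2du
\end{equation}
for $x\in(L_2\cap L_{\infty})(\Rt)$ and $g\in(L_2\cap L_{\infty})(\mathbb{R}^d).$

Now let $\theta$ be non-degenerate and let $K=L_2(\mathbb{R}^{\frac d2}).$ There is an isomorphism of $L_{\infty}(\Rt)$ onto $\cL(K)$ which takes $\tau_{\theta}$ to a multiple of $\Tr.$ After an invertible linear change of the variable $s,$ it takes the $U(s)$ to the usual Weyl operators (translations composed with modulations). Thus, the real span of the position and momentum operators on $K$ has a basis $Z_1,\dots,Z_d$ such that
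\begin{equation}\label{coordinates}
Z_kU(s)=U(s)(Z_k+s_k).
\end{equation}
The unitary above now identifies $L_2(\mathbb{R}^d),$ up to a scalar factor, with the space $\cL_2(K)$ of Hilbert--Schmidt operators. In this picture, $x\in\cL(K)$ acts by left multiplication and Schwartz functions correspond to operators with Schwartz kernels. On such operators, $D_ky=[Z_k,y].$

\section{A reverse Cwikel estimate}\label{reverse section}

Let $\{p_j\}_{j\in\mathbb{Z}}$ and $\{q_k\}_{k\in\mathbb{Z}}$ be two families of pairwise orthogonal projections, each with finitely many non-zero members. No relation between the two families is assumed. Set
$$Y_n=\sum_{j+k=n}p_jq_k,\qquad X=\Big(\sum_j2^{-j}p_j\Big)\Big(\sum_k2^{-k}q_k\Big)=\sum_n2^{-n}Y_n.$$
Since $\|Y_n\xi\|^2=\sum_j\|p_jq_{n-j}\xi\|^2\leq\|\xi\|^2,$ every $Y_n$ is a contraction.

\begin{lem}\label{key lemma} If $X$ is compact and $W(X)<\infty,$ then
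$$\|Y_n\|_2^2\leq\|Y_n\|_{6/5}^{6/5}\leq C\,2^{n+\frac{|n|}6}W(X),\quad n\in\mathbb{Z}.$$
\end{lem}
\begin{proof} The first inequality holds for every contraction. Shifting the index $j$ by $n$ replaces $Y_n$ with $Y_0$ and $X$ with $2^nX.$ By \eqref{W properties}, we may therefore assume that $n=0.$ Note that $p_jq_k=2^{j+k}p_jXq_k\in\cL_2.$

{\bf Step 1:} We remove the antidiagonals close to $Y_0$ by averaging over roots of unity (a standard device, see \cite{Bhatia}). Fix $L\in\mathbb{N}$ and set
$$u_1=\sum_je^{\frac{2\pi ij}L}p_j,\quad u_2=\sum_ke^{\frac{2\pi ik}L}q_k,\quad X_L=\frac1L\sum_{l=1}^Lu_1^lXu_2^l=\sum_{n\in L\mathbb{Z}}2^{-n}Y_n.$$
By \eqref{fan}, we have $\nu(t,X_L)\leq L\nu(t,X).$ Let
$$X_L'=\sum_{n\in L\mathbb{Z},\ n\leq0}2^{-n}Y_n.$$
We have $\|X_L-X_L'\|_{\infty}\leq\sum_{r\geq1}2^{-rL}\leq2^{1-L}.$ Using \eqref{fan} again, we obtain
\begin{equation}\label{step one}
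\nu(t,X_L')\leq L\nu(\tfrac t2,X),\quad t\geq2^{2-L}.
\end{equation}

{\bf Step 2:} We realise the singular values of $Y_0$ as eigenvalues. Let $p_{-j}q_j=v_j|p_{-j}q_j|$ be the polar decomposition. Since $v_j=p_{-j}v_jq_j,$ the operator $v=\sum_jv_j$ is a contraction. Set $R=v^*X_L'.$ We have $R=\sum_{j,k}q_jRq_k$ and
$$q_jRq_k=v_j^*p_{-j}X_L'q_k=\begin{cases}0,&k>j,\\ |p_{-j}q_j|,&k=j.\end{cases}$$
Thus, $R$ is a block triangular compact operator with finitely many blocks. Its non-zero eigenvalues, with multiplicities, are those of its diagonal part $\sum_j|p_{-j}q_j|=|Y_0|.$ Also, $\nu(t,R)\leq\nu(t,X_L').$

{\bf Step 3:} We apply \eqref{weyl} to $R$ with $t=2^{2-L}$ and then use \eqref{step one}. This gives
$$\log2\cdot\nu(2^{3-L},Y_0)\leq\sum_{k\geq0}\log_+(2^{L-2}\mu(k,Y_0))\leq\int_{2^{2-L}}^{\infty}\nu(t,X_L')\frac{dt}t$$
$$\leq L\sum_{k\geq0}\log_+(2^{L-1}\mu(k,X)).$$
Since $\log_+\leq2\Phi,$ it follows from \eqref{W properties} that $\nu(2^{3-L},Y_0)\leq CL2^{\frac{7L}6}W(X)$ for every $L\in\mathbb{N}.$ Finally, $\frac76<\frac65$ and so
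$$\|Y_0\|_{6/5}^{6/5}\leq\sum_{L\geq4}2^{\frac65(4-L)}\nu(2^{3-L},Y_0)\leq CW(X).$$
\end{proof}

\section{Lidskii formula for a product}\label{lidskii section}

The following lemma is close in spirit to Theorem 2.7 in \cite{Kalton}, which also controls eigenvalue sums by means of subharmonicity.

\begin{lem}\label{determinant lemma} If $T=T_0+T_1+T_2$ and if
$$M=\|T_0\|_{3/4}^{3/4}+\|T_1\|_1+\|T_2\|_{3/2}^{3/2}<\infty,$$
then $|\Sigma(1,T)-\Tr(T_0)|\leq CM.$
\end{lem}
\begin{proof} Set $G=T_2\chi_{[0,\frac14]}(|T_2|)$ and $F=T-G.$ We have
$$\|G\|_{\infty}\leq\tfrac14,\qquad\|G\|_2^2\leq M,\qquad\|F-T_0\|_1\leq2M.$$
Hence, it suffices to estimate $\Sigma(1,T)-\Tr(F).$ Integrating the inequality $\nu(s,F)\leq\nu(\frac s2,T_0)+\nu(\frac s2,F-T_0)$ against $\frac{4ds}{1+4s},$ we obtain
$$\sum_k\log(1+4\mu(k,F))\leq\sum_k\log(1+8\mu(k,T_0))+\sum_k\log(1+8\mu(k,F-T_0))\leq CM.$$

Consider the entire function $f(z)=e^{-z\Tr(F)}\det_2(1-zT).$ We have $f(0)=1$ and $f'(0)=-\Tr(F).$ The zeros of $f$ are the reciprocals $z_k$ of the non-zero eigenvalues of $T.$ For $|z|\leq2,$
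$$f(z)={\det}_2(1-zG)\cdot\det\big(1-z(1-zG)^{-1}F\big).$$
Indeed, this is the multiplicativity of $\det$ when $G\in\cL_1,$ and the general case follows by approximating $G$ in $\cL_2.$ Since $\|z(1-zG)^{-1}\|_{\infty}\leq4,$ we infer that
$$\log|f(z)|\leq2\|G\|_2^2+\sum_k\log(1+4\mu(k,F))\leq CM,\quad|z|\leq2.$$
By Jensen's formula on the circle of radius $2,$ the function $f$ has at most $CM$ zeros in the unit disc. By Jensen's formula on the unit circle, the mean of $\log|f|$ over that circle is non-negative. Hence, the mean of $|\log|f||$ does not exceed $CM.$ Differentiating the Poisson--Jensen formula for the unit disc at $z=0,$ we obtain
$$-\Tr(F)=\frac{f'(0)}{f(0)}=\sum_{|z_k|<1}\Big(\overline{z_k}-\frac1{z_k}\Big)+\frac1{\pi}\int_0^{2\pi}e^{-is}\log|f(e^{is})|ds.$$
Since $\sum_{|z_k|<1}z_k^{-1}=\Sigma(1,T),$ the assertion follows.
\end{proof}

In the next lemma, $A$ and $B$ are bounded operators with closed ranges, not necessarily normal. Let $\chi_j$ be the indicator function of $(2^{-j-1},2^{-j}]$ and set
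$$p_j=\chi_j(|A|),\quad p_j'=\chi_j(|A^*|),\quad q_k=\chi_k(|B^*|),\quad q_k'=\chi_k(|B|).$$
Only finitely many of these projections are non-zero. We also set
$$A_j=Ap_j=p_j'A,\quad B_k=q_kB=Bq_k',\quad Y_n=\sum_{j+k=n}p_jq_k,\quad Y_n'=\sum_{j+k=n}q_k'p_j'.$$
The operator $X$ of Section \ref{reverse section} is obtained from $AB$ by multiplying on each side by an operator of norm at most $2.$ Thus, if $W(AB)<\infty,$ Lemma \ref{key lemma} yields
\begin{equation}\label{Y estimate}
\|Y_n\|_2^2\leq\|Y_n\|_{6/5}^{6/5}\leq C\,2^{n+\frac{|n|}6}W(AB),\quad n\in\mathbb{Z}.
\end{equation}

\begin{lem}\label{dyadic lemma} If $W(AB)<\infty$ and if $\|Y_n'\|_2=\|Y_n\|_2$ for every $n,$ then
$$\Big|\Sigma(1,AB)-\sum_{j+k\leq0}\Tr(A_jB_kp_j')\Big|\leq CW(AB).$$
\end{lem}
\begin{proof} The traces are defined because $p_jB_kp_j'=(p_jq_k)B(q_k'p_j')\in\cL_1.$ Write the polar decompositions as $A=u|A|$ and $B=v|B|=|B^*|v,$ and set
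$$S=|A|^{\frac23}|B^*|^{\frac23},\qquad S'=|B^*|^{\frac13}vu|A|^{\frac13}=v|B|^{\frac13}|A^*|^{\frac13}u.$$
We have $AB=u|A|^{\frac13}\cdot S|B^*|^{\frac13}v.$ Interchanging these two factors, we see that $\Sigma(1,AB)=\Sigma(1,SS').$

Decompose $S=\sum_nS_n$ and $S'=\sum_nS_n',$ where
$$S_n=\sum_{j+k=n}p_jSq_k=|A|^{\frac23}Y_n|B^*|^{\frac23},\quad S_n'=\sum_{j+k=n}q_kS'p_j=v|B|^{\frac13}Y_n'|A^*|^{\frac13}u.$$
The operator $|A|^{\frac23}$ is the product of $\sum_j2^{-\frac{2j}3}p_j$ and of a contraction commuting with it. The same is true, with the appropriate projections and exponents, for the other three moduli. Therefore,
$$\mu(S_n)\leq2^{-\frac{2n}3}\mu(Y_n),\qquad\mu(S_n')\leq2^{-\frac n3}\mu(Y_n').$$
Write $W=W(AB).$ Since $Y_n'$ is a contraction, $\|Y_n'\|_6^6\leq\|Y_n'\|_2^2=\|Y_n\|_2^2.$ It now follows from \eqref{Y estimate} that
\begin{align*}
\|S_n\|_{6/5}&\leq C2^{\frac n{36}}W^{\frac56},&\|S_n'\|_2&\leq C2^{\frac n{12}}W^{\frac12},&&n\leq0,\\
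\|S_n\|_2&\leq C2^{-\frac n{12}}W^{\frac12},&\|S_n'\|_6&\leq C2^{-\frac{5n}{36}}W^{\frac16},&&n>0.
\end{align*}
Let $S_-=\sum_{n\leq0}S_n$ and $S_+=\sum_{n>0}S_n,$ and define $S_{\pm}'$ in the same way. Summing the geometric series and using H\"older's inequality, we obtain
$$\|S_-S_-'\|_{3/4}\leq CW^{\frac43},\quad\|S_-S_+'+S_+S_-'\|_1\leq CW,\quad\|S_+S_+'\|_{3/2}\leq CW^{\frac23}.$$
By Lemma \ref{determinant lemma}, we have $|\Sigma(1,SS')-\Tr(S_-S_-')|\leq CW.$ Finally, orthogonality of the projections and cyclicity of the trace yield
\begin{align*}
\Tr(S_-S_-')&=\sum_{j+k\leq0}\Tr(p_jSq_kS'p_j)\\
&=\sum_{j+k\leq0}\Tr(|A|^{\frac23}\cdot p_jB_kp_j'\cdot u|A|^{\frac13})=\sum_{j+k\leq0}\Tr(A_jB_kp_j').
\end{align*}
\end{proof}

\begin{prop}\label{main inequality} Let $A$ and $B$ be normal operators. If $AB$ is compact and $W(AB)<\infty,$ then
$$t\cdot m(\{|ab|>t\})+\Big|\Sigma(t,AB)-\iint_{|ab|>t}ab\,dm\Big|\leq C\,tW(\tfrac{AB}t),\quad t>0.$$
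\end{prop}
\begin{proof} {\bf Step 1:} Suppose that $A$ and $B$ are bounded and have closed ranges. Replacing $A$ with $\frac At,$ we may assume that $t=1.$ By normality, $p_j'=p_j$ and $q_k'=q_k.$ Thus, $Y_n'=Y_n^*$ and Lemma \ref{dyadic lemma} is applicable. Set
$$\Gamma_n=\bigcup_{j+k=n}\{(a,b):\ \chi_j(|a|)=\chi_k(|b|)=1\},\qquad\Gamma=\bigcup_{n\leq0}\Gamma_n.$$
We have $m(\Gamma_n)=\|Y_n\|_2^2$ and so, by \eqref{Y estimate}, $m(\Gamma)\leq CW(AB).$ Since $\Tr(A_jB_kp_j)$ is the inner product of $A_jB_k$ and $p_jq_k$ in $\cL_2,$ we also have
$$\sum_{j+k\leq0}\Tr(A_jB_kp_j)=\iint_{\Gamma}ab\,dm.$$
On $\Gamma_n,$ we have $|ab|\leq2^{-n}.$ Hence, $\{|ab|>1\}\subset\Gamma,$ and the integrals of $ab$ over these two sets differ by at most $m(\Gamma).$ The assertion now follows from Lemma \ref{dyadic lemma}.

{\bf Step 2:} In general, we apply Step 1 to $A^{(N)}$ and $B^{(N)}.$ Their joint spectral measure is the restriction of $m$ to $\Omega_N^2.$ By \eqref{truncation}, we have $W(\frac1tA^{(N)}B^{(N)})\leq W(\frac1tAB).$ Letting $N\to\infty,$ we obtain the assertion for every $t$ which is not the modulus of an eigenvalue of $AB.$ Both sides are right continuous in $t,$ so it holds for all $t>0.$
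\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}] The inequality follows from Proposition \ref{main inequality} and \eqref{W properties}. It shows that the sequence $\{c_n\}_{n\geq0}$ is bounded and that
$$\Sigma(2^{-N},AB)=\sum_{n<N}c_n+O(1).$$
It remains to apply \eqref{pietsch}.
\end{proof}

\section{Integration formula for non-unital spectral triples}\label{triple section}

\begin{lem}\label{square lemma} Let $0\leq A\leq1$ and $B\geq0$ be bounded operators such that $AB\in\Lw.$ Define a measure on $(0,\infty)$ by $\rho(I)=\iint_{b\in I}a^2b\,dm(a,b).$ Uniformly in $t>0,$ we have
$$\Sigma(t,A^2B)=\rho((t,\infty))+O(1),\qquad\rho((t,et])=O(1).$$
\end{lem}
\begin{proof} By Theorem \ref{main thm} applied to $A$ and $B,$
\begin{equation}\label{min estimate}
\iint\min\Big\{t,\frac{(ab)^2}t\Big\}dm=\int_0^t\frac{2s}tm(\{ab>s\})ds\leq C\|AB\|_{1,\infty}.
\end{equation}
The joint spectral measure of $A^2$ and $B$ is the image of $m$ under $(a,b)\to(a^2,b).$ By Theorem \ref{main thm} applied to this pair,
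$$\Sigma(t,A^2B)=\iint_{a^2b>t}a^2b\,dm+O(1)=\rho((t,\infty))-\iint_{a^2b\leq t<b}a^2b\,dm+O(1).$$
If $b>t,$ then $a^2b\leq\frac{(ab)^2}t.$ Hence, the last integral is bounded by \eqref{min estimate}. Similarly, for $t<b\leq et,$ we have $a^2b\leq e\min\{t,\frac{(ab)^2}t\}.$ This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triple thm}] By rescaling, we may assume that $x_1,$ $x_2$ and $B$ are contractions. By polarisation,
$$x=\sum_{l=0}^3i^{-l}A_l^2,\qquad A_l=\tfrac12|x_1+i^lx_2|.$$
Each $A_l$ satisfies the assumptions of Lemma \ref{square lemma}. Let $\rho_l$ be the corresponding measure, which is carried by $(0,1],$ and let $\rho=\sum_li^{-l}\rho_l.$ Since $\rho_l((t,et])=O(1),$ the function $b^z$ is $\rho_l$-integrable for $\Re z>0.$ By \eqref{m isometry}, the operators $A_lE_t$ and $A_lB^{\frac{1+z}2}$ belong to $\cL_2.$ Thus, the traces in the theorem are defined, and
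$$\Tr(E_txBE_t)=\rho((t,\infty)),\qquad\zeta(z)=\int b^zd\rho(b).$$
Recall that $T\to\Sigma(\cdot,T)$ is linear modulo bounded functions. Hence, \eqref{tra} follows from Lemma \ref{square lemma}.

We prove \eqref{trb} by reducing it to the compact case. The function $\gamma(s)=\rho((\frac1s,\frac es]),$ $s\geq1,$ is bounded. By Fubini's theorem,
$$\int_1^{\infty}\gamma(s)s^{-1-z}ds=\frac{1-e^{-z}}z\,\zeta(z),\quad\Re z>0,$$
$$\int_1^{\frac1t}\gamma(s)\frac{ds}s=\int\min\{1,\log_+\tfrac bt\}d\rho(b)=\rho((t,\infty))+O(1),\quad0<t<1.$$
Set $\alpha_k=\int_{k+1}^{k+2}\gamma(s)ds.$ By the second equality, \eqref{cutoffs} and \eqref{tra}, we have
$$\Sigma(t,\diag(\alpha)V)=\Sigma(t,xB)+O(1).$$
Theorem \ref{kalton thm} yields $\varphi(xB)=\varphi(\diag(\alpha)V).$ On the other hand, the difference
$$\sum_{k\geq0}\alpha_k(k+1)^{-1-z}-\int_1^{\infty}\gamma(s)s^{-1-z}ds=\int_1^{\infty}\gamma(s)\big(\lfloor s\rfloor^{-1-z}-s^{-1-z}\big)ds$$
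is analytic for $\Re z>-1.$ The function $\frac{1-e^{-z}}z$ is entire and equals $1$ at $z=0.$ Thus, $\alpha$ satisfies the assumption of Theorem \ref{unital zeta} with the same constant $c,$ and $\varphi(\diag(\alpha)V)=c.$
\end{proof}

\section{Integration formula for noncommutative Euclidean spaces}\label{plane section}

Normality can be dispensed with when the factors come from algebras linked by a Plancherel identity. This is the setting of the abstract Cwikel estimates in \cite{LeSZ}, with equality in place of an inequality. Those estimates bound $xy$ by $x\otimes y$ in ideals lying between $\cL_2$ and $\cL(H).$ In $\Lw,$ we obtain the reverse bound, together with a Fubini formula.

\begin{prop}\label{fubini prop} Let $\mathcal{M}_1,\mathcal{M}_2\subset\cL(H)$ be von Neumann algebras with faithful normal semifinite traces $\tau_1$ and $\tau_2.$ Suppose that
\begin{equation}\label{abstract plancherel}
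\|xy\|_2=\|x\|_{L_2(\tau_1)}\|y\|_{L_2(\tau_2)},\quad x\in\mathcal{M}_1\cap L_2(\tau_1),\quad y\in\mathcal{M}_2\cap L_2(\tau_2).
\end{equation}
Let $A\neq0$ and $B\neq0$ be closed densely defined operators affiliated with $\mathcal{M}_1$ and $\mathcal{M}_2,$ respectively. If $AB\in\Lw,$ then $A\in L_2(\tau_1),$ $B\in L_2(\tau_2)$ and
$$t\cdot\tau(e_t)+\big|\Sigma(t,AB)-\tau((A\otimes B)e_t)\big|\leq C\|AB\|_{1,\infty},\quad t>0.$$
Here, $\tau=\tau_1\otimes\tau_2$ and $e_t=\chi_{(t,\infty)}(|A|\otimes|B|).$
\end{prop}
\begin{proof} For large $N,$ the projections $p=\chi_{\Omega_N}(|A|)$ and $q=\chi_{\Omega_N}(|B^*|)$ are non-zero, and $pq\in\cL_2$ by \eqref{truncation}. For subprojections $\tilde p\leq p$ and $\tilde q\leq q$ of finite trace, we have $\tau_1(\tilde p)\tau_2(\tilde q)\leq\|pq\|_2^2.$ Hence, $p$ and $q$ have finite traces. It follows that
$$\|A^{(N)}\|_{L_2(\tau_1)}\|B^{(N)}\|_{L_2(\tau_2)}=\|A^{(N)}B^{(N)}\|_2\leq\|AB\|_2.$$
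Thus, $A\in L_2(\tau_1),$ $B\in L_2(\tau_2)$ and $(A\otimes B)e_t\in L_1(\tau).$ Arguing as in Step 2 of Proposition \ref{main inequality}, we may now assume that $A$ and $B$ are bounded and have closed ranges. By rescaling, we may assume that $t=1.$

We use the notation of Lemma \ref{dyadic lemma}. The projections $p_j$ and $p_j'$ are equivalent in $\mathcal{M}_1,$ and $q_k$ and $q_k'$ are equivalent in $\mathcal{M}_2.$ Hence,
$$\|Y_n'\|_2^2=\sum_{j+k=n}\tau_1(p_j)\tau_2(q_k)=\|Y_n\|_2^2.$$
Polarising \eqref{abstract plancherel} in both variables, we obtain
$$\Tr(A_jB_kp_j')=\Tr(A_jB_k(p_j'q_k')^*)=\tau_1(A_jp_j')\tau_2(B_kq_k')=\tau_1(A_j)\tau_2(B_k).$$
Set $P=\sum_{j+k\leq0}p_j\otimes q_k'.$ Lemma \ref{dyadic lemma} and \eqref{Y estimate} now read
$$|\Sigma(1,AB)-\tau((A\otimes B)P)|\leq CW(AB),\qquad\tau(P)\leq CW(AB).$$
The projection $P$ commutes with $|A|\otimes|B|$ and dominates $e_1.$ Therefore, $|\tau((A\otimes B)(P-e_1))|\leq\tau(P).$ The assertion follows from \eqref{W properties}.
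\end{proof}

\begin{proof}[Proof of Theorem \ref{plane thm}] We may assume that $x\neq0.$ Let $\mathcal{M}_1=L_{\infty}(\Rt),$ and let $\mathcal{M}_2$ be the algebra of bounded functions of $\nabla$ with the trace $\tau_2=\omega_d^{-1}\int.$ By \eqref{plancherel}, Proposition \ref{fubini prop} applies to $A=x$ and $B=(1-\Delta)^{-\frac d2}.$ In particular, $x\in L_2(\Rt).$ In polar coordinates, we find that
$$\tau_2(\chi_{(\frac1r,\infty)}(B))=(r^{\frac2d}-1)_+^{\frac d2},\qquad\tau_2(B\chi_{(\frac1r,\infty)}(B))=\log_+r+O(1),$$
uniformly in $r>0.$ The first equality yields
$$\tau_{\theta}\big((|x|^{\frac2d}-t^{\frac2d})_+^{\frac d2}\big)=t\cdot\tau(e_t)\leq C\|xB\|_{1,\infty}.$$
Letting $t\downarrow0,$ we conclude that $x\in L_1(\Rt).$ The second equality then yields
\begin{equation}\label{log form}
\Sigma(t,xB)=\tau_{\theta}\Big(x\log_+\frac{|x|}t\Big)+O(1).
\end{equation}
This is \eqref{two term}.

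To prove \eqref{pla}, set
$$c_n=\tau_{\theta}\Big(x\big(\log_+(2^{n+1}|x|)-\log_+(2^n|x|)-\log2\big)\Big),\quad n\geq0.$$
By dominated convergence, $c_n\to0.$ By \eqref{log form},
$$\Sigma(2^{-N},xB-\tau_{\theta}(x)V)=\sum_{n<N}c_n+O(1).$$
It follows from \eqref{pietsch} that $\varphi(xB)=\tau_{\theta}(x)+\varphi(\mathbf{D}c)$ for every normalised trace $\varphi.$ The operator $\mathbf{D}c$ is a limit of finite rank operators in $\Lw.$ Hence, $\varphi(\mathbf{D}c)=0$ if $\varphi$ is continuous.

We turn to \eqref{plb}. Every trace is a linear combination of normalised ones. Thus, \eqref{cif} holds for all normalised traces if and only if all traces agree on $xB$ and $\tau_{\theta}(x)V.$ By Theorem \ref{kalton thm} and \eqref{two term}, this means that $\tau_{\theta}(x\log\max\{|x|,t\})$ is bounded as $t\downarrow0.$ If $x\geq0,$ then this quantity decreases to $\tau_{\theta}(x\log x)\in[-\infty,\infty)$ as $t\downarrow0.$ Here, the positive part of $x\log x$ is integrable because $x\in L_2(\Rt).$ This completes the proof.
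\end{proof}

\begin{ex}\label{entropy example} For every non-degenerate $\theta,$ there exist $0\leq x\in W^{d,1}(\Rt)$ and a normalised trace $\varphi$ for which \eqref{cif} fails.
\end{ex}
\begin{proof} Let $p\in\cL(K)$ be the rank one projection onto a smooth compactly supported function. Its repeated commutators with the $Z_k$ have finite rank, so $p\in W^{d,1}(\Rt).$ Choose $s_k\in\mathbb{R}^d$ such that the projections $p_k=U(s_k)pU(s_k)^*$ are pairwise orthogonal. By \eqref{coordinates}, they all have the same Sobolev norm. Hence,
$$x=\sum_{k\geq2}\frac{p_k}{k\log^2k}\in W^{d,1}(\Rt).$$
By Theorem 1.1 in \cite{SZ}, this implies $x(1-\Delta)^{-\frac d2}\in\Lw.$ Since $\sum_k\frac1{k\log k}=\infty,$ we have $x\log x\notin L_1(\Rt).$ It remains to apply Theorem \ref{plane thm} \eqref{plb}.
\end{proof}

\section{Two-sided Cwikel estimate for the noncommutative plane}\label{cwikel section}

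In this section, $\theta$ is non-degenerate, $s\in\mathbb{N}$ is fixed and $L_2(\mathbb{R}^d)$ is identified with $\cL_2(K).$ We write $h=h_0.$ By \eqref{coordinates}, $h_w=U(w)hU(w)^*.$ On Schwartz vectors, which form a core, we have the equivalences of norms
\begin{equation}\label{norms}
\|h^{\frac s2}\xi\|\approx\sum_{|\alpha|\leq s}\|Z^{\alpha}\xi\|,\qquad\|(1-\Delta)^{\frac s2}y\|_2\approx\sum_{|\alpha|\leq s}\|D^{\alpha}y\|_2.
\end{equation}
Here, $Z^{\alpha}$ and $D^{\alpha}$ run over all products of at most $s$ of the operators $Z_k$ and $D_k,$ respectively. The second equivalence is obvious. The first is the standard description of the domains of powers of an oscillator (see Section 25 in \cite{Shubin}).

We use the elementary Gabor expansions of \cite{DGM}. Let $\Lambda\subset\mathbb{R}^d$ be the lattice for which the $U(l),$ $l\in\Lambda,$ are, up to unimodular factors, the operators
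$$\xi\to e^{2\pi i\langle b,\cdot\rangle}\xi(\cdot-a),\quad a,b\in\mathbb{Z}^{\frac d2}.$$
By a window, we mean a smooth function $\eta$ with compact support in a translate of $(0,1)^{\frac d2}.$ For a window $\eta,$ define $J_{\eta}:\cL_2(K)\to l_2(\Lambda,K)$ by
$$J_{\eta}y=\{U(l)^*yU(l)\eta\}_{l\in\Lambda}.$$
By Parseval's identity on unit cubes, $\sum_l|U(l)\eta\rangle\langle U(l)\eta|$ is the operator $M_{\eta}$ of multiplication by the bounded function $\sum_{a\in\mathbb{Z}^{d/2}}|\eta(\cdot-a)|^2.$ Hence, $J_{\eta}$ is bounded and
\begin{equation}\label{frame}
J_{\eta}^*\{\xi_l\}=\sum_{l\in\Lambda}|U(l)\xi_l\rangle\langle U(l)\eta|,\qquad J_{\eta}^*J_{\eta}y=yM_{\eta}.
\end{equation}
We let $Z_k$ and $h$ act on $l_2(\Lambda,K)$ coordinatewise.

\begin{lem}\label{window lemma} For every window $\eta,$ the operators $h^{\frac s2}J_{\eta}(1-\Delta)^{-\frac s2}$ and $(1-\Delta)^{\frac s2}J_{\eta}^*h^{-\frac s2}$ are bounded.
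\end{lem}
\begin{proof} It follows from \eqref{coordinates} and \eqref{frame} that
$$Z_kJ_{\eta}=J_{\eta}D_k+J_{Z_k\eta},\qquad D_kJ_{\eta}^*=J_{\eta}^*Z_k-J_{Z_k\eta}^*.$$
The first equality holds on operators with Schwartz kernels, and the second on finitely supported sequences of Schwartz functions. Note that $Z_k\eta$ is again a window. Iterating these equalities at most $s$ times and using \eqref{norms}, we obtain the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cwikel thm}] Set
$$T=x(1-\Delta)^{-\frac s2},\qquad\hat x=\bigoplus_{l\in\Lambda}U(l)^*xU(l),\qquad\hat T=\hat xh^{-\frac s2}.$$
We have $J_{\eta}x=\hat xJ_{\eta}$ and $xJ_{\eta}^*=J_{\eta}^*\hat x$ for every window. Also,
$$\nu(t,\hat T)=\sum_{l\in\Lambda}\nu(t,xh_l^{-\frac s2}).$$
By \eqref{coordinates} and \eqref{norms}, the operators $h_w^{\frac s2}h_{w'}^{-\frac s2}$ are uniformly bounded when $w-w'$ stays in a bounded set. Therefore, the last sum and the integral in the theorem are comparable, up to a dilation of $t.$ It remains to compare $T$ with $\hat T.$ Below, $c$ depends only on $\theta$ and $s.$

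Fix a window $\eta$ such that $\sum_{a\in\frac12\mathbb{Z}^{d/2}}|\eta(\cdot-a)|^2=1.$ Let $\eta_a=\eta(\cdot-a),$ $a\in\{0,\frac12\}^{\frac d2}.$ By \eqref{frame}, we have $\sum_aJ_{\eta_a}^*J_{\eta_a}=1.$ Hence,
$$T=\sum_aJ_{\eta_a}^*\cdot\hat T\cdot h^{\frac s2}J_{\eta_a}(1-\Delta)^{-\frac s2}.$$
By Lemma \ref{window lemma} and \eqref{fan}, we obtain $\nu(t,T)\leq2^{\frac d2}\nu(\frac tc,\hat T).$

For the converse, note that the vectors $U(l)\eta,$ with $l$ in a fixed coset of $2\Lambda,$ are pairwise orthogonal and have squared norm $2^{-\frac d2}.$ Indeed, distinct integer translates of $\eta$ have disjoint supports, while
$$\int_{\mathbb{R}^{d/2}}|\eta(u)|^2e^{4\pi i\langle b,u\rangle}du=\int_{[0,\frac12]^{d/2}}e^{4\pi i\langle b,u\rangle}du=2^{-\frac d2}\delta_{b,0},\quad b\in\mathbb{Z}^{\frac d2}.$$
Let $P$ be the projection in $l_2(\Lambda,K)$ corresponding to such a coset. We have $PJ_{\eta}J_{\eta}^*P=2^{-\frac d2}P,$ and $P$ commutes with $\hat T.$ Thus,
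$$\hat TP=2^{\frac d2}PJ_{\eta}J_{\eta}^*\hat xh^{-\frac s2}P=2^{\frac d2}PJ_{\eta}\cdot T\cdot(1-\Delta)^{\frac s2}J_{\eta}^*h^{-\frac s2}P.$$
By Lemma \ref{window lemma}, $\nu(t,\hat TP)\leq\nu(\frac tc,T).$ Summing over the $2^d$ cosets, we obtain $\nu(t,\hat T)\leq2^d\nu(\frac tc,T).$ This completes the proof.
\end{proof}

\end{document}
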